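\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{cnj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\title{A convex-geometric proof that the volume conjecture for polyhedra implies the Stoker conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Belletti proved that the Stoker conjecture for hyperbolic polyhedra is equivalent to a weak version concerning only volumes, and hence follows from the volume conjecture for polyhedra. We give a short proof based on the formulas of Euler and Schl\"afli and the Brunn--Minkowski inequality. The main new step is an elementary proof of the theorem of Montcouquiol and Weiss that the dihedral angles of a compact hyperbolic polyhedron can be varied independently.
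\end{abstract}

\section{Introduction}

A problem going back to Stoker \cite{stoker} asks whether a convex polyhedron can be recovered from its dihedral angles. In hyperbolic space the expected answer is the following.

\begin{cnj}[The Stoker conjecture]\label{cnj:stok}
Two hyperbolic polyhedra with the same $1$-skeleton and equal dihedral angles at corresponding edges are isometric.
\end{cnj}

This is known for acute-angled polyhedra \cite{andreev} and, more generally, for simple ones \cite{rivhodg}. Its local version was proved by Montcouquiol \cite{mont} and Weiss \cite{weiss}, following Mazzeo and Montcouquiol \cite{mazmont}. Belletti \cite{bel} singled out a statement that looks much weaker.

\begin{cnj}[The weak Stoker conjecture]\label{cnj:wstok}
Two hyperbolic polyhedra with the same $1$-skeleton and equal dihedral angles at corresponding edges have equal volumes.
\end{cnj}

He proved that the two conjectures are equivalent. He also observed that the second follows from a conjecture on the Yokota invariant $Y_r$, formulated in \cite{belyok} after \cite{cgv,murkolp}.

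\begin{cnj}[The volume conjecture for polyhedra]\label{cnj:vol}
Suppose that the hyperbolic polyhedron $P$ has $1$-skeleton $\Gamma$ and dihedral angles $\theta_e$. If $col_r$, for $r$ odd, are $r$-admissible colorings of $\Gamma$ with $2\pi\, col_r(e)/r\to\pi-\theta_e$ for every edge $e$, then
\[
\lim_{r\to\infty}\frac{\pi}{r}\log\left|Y_r(S^3,\Gamma,col_r,e^{2\pi i/r})\right|=\vol(P).
\]
\end{cnj}

We give a simpler proof of Belletti's theorem. The original proof has three substantial ingredients. The first is the local theorem of Montcouquiol and Weiss, which rests on elliptic analysis on cone-manifolds. The second is an extension of it to polyhedra with a flat edge, using \cite{montweiss}. The third is a rigidity theorem from \cite{rivhodg}. The last two can be replaced by the fact that edge lengths and dihedral angles together determine a convex polyhedron. Stoker \cite{stoker} proved this by Cauchy's method, and Cho and Kim \cite{chokim} proved it in all three geometries by induction on the vertices. That route still depends on the analytic theorem.

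Our proof uses none of these results. We obtain the local theorem from one identity between second variations of volume, each of which has a sign by the Brunn--Minkowski inequality. We then pass from edge lengths to congruence by counting the edges of one planar bipartite graph.

The use of mixed volumes to prove rigidity goes back to Weyl \cite{weyl}; see also Filliman \cite{filliman}. The closest work we know is Winter's polyhedral proof \cite{winter} of the infinitesimal Stoker conjecture in \emph{Euclidean} space, which uses Minkowski's second inequality and reports an earlier sketch by Adiprasito. We know of no earlier elementary proof in hyperbolic space, although Izmestiev \cite{izm} suggested that a discrete Bochner argument should exist. Our way of summing local inequalities is in the spirit of Garland \cite{garland}. The count in Section~\ref{sec:main} is familiar from proofs of Steinitz's theorem, and the spherical case of Lemma~\ref{lem:polygon} appears in polar form in \cite{chokim}. The arguments for Propositions~\ref{prop:quantum} and~\ref{prop:lengths} are Belletti's.

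Section~\ref{sec:hyppol} states the main results and proves the local theorem. Section~\ref{sec:quantum} derives Conjecture~\ref{cnj:wstok} from Conjecture~\ref{cnj:vol}, and Section~\ref{sec:main} derives Conjecture~\ref{cnj:stok} from Conjecture~\ref{cnj:wstok}. A reader willing to quote Montcouquiol and Weiss for Theorem~\ref{teo:local}, as \cite{bel} does, needs only those two short sections.

\section{Hyperbolic polyhedra}\label{sec:hyppol}

\begin{dfn}
A \emph{hyperbolic polyhedron} is a compact subset of $\h^3$ with non-empty interior that is an intersection of finitely many half-spaces. It \emph{has $1$-skeleton} $\Gamma$ if an isomorphism is given between $\Gamma$ and the graph of its vertices and edges.
\end{dfn}

The graph $\Gamma$ is planar and $3$-connected, so it determines the faces \cite[Chapter 4]{ziegler}. Convex polygons will always have angles less than $\pi$, and spherical ones will lie in an open hemisphere. The outward unit normals of the faces at a vertex span a convex spherical polygon, the \emph{polar polygon} of the vertex. Its sides are $\pi-\theta_e$ and its angles are $\pi-\alpha$, where $\theta_e$ and $\alpha$ run over the dihedral angles and the face angles at the vertex.

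\begin{teo}\label{teo:equiv}
For every graph $\Gamma$, Conjectures~\ref{cnj:stok} and~\ref{cnj:wstok} are equivalent for polyhedra with $1$-skeleton $\Gamma$.
\end{teo}

\begin{teo}\label{teo:main}
The volume conjecture for polyhedra implies the Stoker conjecture.
\end{teo}

The rest of this section shows that the dihedral angles of a polyhedron $P$ can be varied one at a time. We use the hyperboloid model $\h^3\subset\R^{3,1}$, and identify each face of $P$ with its outward unit normal. Vertices and faces then form a finite set $A\subset\R^{3,1}$ of \emph{labels}. The letters $v,w$ denote vertices, $n,m$ denote faces, and $a,b,c$ denote labels of either kind.

\begin{dfn}
Two labels are \emph{linked} if they are equal, or are a face and one of its vertices, or are two faces with a common edge. A \emph{flex} assigns a vector $\dot a\in\R^{3,1}$ to each label $a$, so that
\[
\ip{\dot a}{b}+\ip{a}{\dot b}=0\qquad\text{whenever $a$ and $b$ are linked.}
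\]
\end{dfn}

\begin{prop}\label{prop:flex}
The space of flexes has dimension at most $6$.
\end{prop}

We will use the Brunn--Minkowski inequality \cite[Theorem 7.1.1]{schneider}. For $d$-dimensional convex bodies $Q,Q'\subset\R^d$ and $0<\lambda<1$, it states that
\[
\mathrm{vol}\big((1-\lambda)Q+\lambda Q'\big)^{1/d}\ge(1-\lambda)\,\mathrm{vol}(Q)^{1/d}+\lambda\,\mathrm{vol}(Q')^{1/d},
\]
with equality only if $Q$ and $Q'$ are homothetic.

\begin{lem}\label{lem:bm}
For $\eps$ near $0$, let $Q_\eps\subset\R^d$ be $d$-dimensional polytopes defined by linear inequalities with fixed left sides and with right sides affine in $\eps$. Suppose that their volume is $p(\eps)=p_0+p_2\eps^2+p_3\eps^3$. Then $p_2\le0$, and if $p_2=0$ the $Q_\eps$ are translates of $Q_0$.
\end{lem}
\begin{proof}
Since $Q_{(1-\lambda)\eps+\lambda\eps'}\supseteq(1-\lambda)Q_\eps+\lambda Q_{\eps'}$, the function $p^{1/d}$ is concave. Its critical point $0$ is therefore a maximum. So $p_2\le0$, and $p_2=0$ forces $p_3=0$. In that case $p$ is constant, and the equality case shows that $Q_\eps$, $Q_{-\eps}$ and $Q_0=\frac12(Q_\eps+Q_{-\eps})$ are translates of one another.
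\end{proof}

The polytopes to which we apply this lemma are flat models of the Voronoi cells of the vertices of $P$. Multiplying $v$ and $\dot v$ by the same positive number does not affect the flex equations. So, until Proposition~\ref{prop:flex} is proved, we multiply the vertex vectors by generic factors close to $1$. As for unit vectors, we then have
\begin{equation}\label{eq:cs}
\ip{v}{w}<\ip{v}{v}<0\qquad\text{for }w\ne v.
\end{equation}
For $s\in\R^A$ put
\[
D(s)=\{x\in\R^{3,1}:\ip{x}{a}\le s_a\text{ for all }a\in A\}.
\]
Let $D_a(s)$, $D_{ab}(s)$, $D_{abc}(s)$ be the faces on which the indicated inequalities are equalities. Define $t\in\R^A$ by $t_v=-1$ and $t_n=0$, and omit the argument $s$ when $s=t$.

The inequalities $\ip{x}{n}\le0$ define the cone $C$ over $P$, and the others cut off its tip. The compact facets $D_v$ will be called \emph{cells}. Their union meets each ray of $C$ exactly once, so it is connected. By \eqref{eq:cs}, the ray through $v$ meets the cell $D_v$ and no other. We call the point of intersection the \emph{apex} of $D_v$. The hyperplanes through it are those whose labels are linked to $v$.

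Every other vertex $x$ of $D$ is \emph{simple}: it lies on exactly four of the hyperplanes, and their labels form a basis. Indeed, $x$ is in the relative interior of a face of $C$ of dimension $j\ge2$, so it lies on exactly $4-j$ hyperplanes labelled by faces. By genericity, no $j+1$ of the equations $\ip{x}{v}=-1$ have a common solution in the span of that face of $C$. In particular, if two cells meet, they meet in a polygon $D_{vw}$ with simple vertices. We call it a \emph{wall}, and say that $v$ and $w$ are \emph{adjacent}.

All the volumes we need are derivatives of one polynomial. Fix a generic $\tau\in\R^A$, and truncate $D(t+\delta\tau)$ by a fixed hyperplane far from the cells. For small $\delta>0$ the result is a simple polytope whose combinatorial type does not depend on $\delta$. We recall the standard facts about such polytopes \cite{timorin}, \cite[Section 5.1]{schneider}. While this type persists, the volume is a polynomial $W(s)$. Write $\pa_a=\pa/\pa s_a$. For distinct $a,b,c$, the derivatives $\pa_aW$, $\pa_a\pa_bW$, $\pa_a\pa_b\pa_cW$ are positive constant multiples of the volumes of the corresponding faces, and vanish identically if those faces are empty.

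In particular $\pa_v\pa_wW=0$ if $v\ne w$ are not adjacent. Since the cells avoid the truncation, $\pa_vW$ is a cubic form, and it is unchanged by translations:
\begin{equation}\label{eq:transl}
\sum_b\ip{y}{b}\,\pa_b\,\pa_vW=0\qquad\text{for all }y\in\R^{3,1}.
\end{equation}
If $L$ is a product of some $\pa_v$ and three linear combinations of the $\pa_a$, then $LW$ is a number, which we denote by $[L]$. Put
\[
T=\sum_at_a\pa_a=-\sum_v\pa_v .
\]

\begin{lem}\label{lem:volumes}
Let $k\in\R^A$ and $K=\sum_ak_a\pa_a$, and let $|\eps|$ be small.
\begin{enumerate}
\item The area of a wall $D_{vw}(t+\eps k)$ is a positive constant times $[\pa_v\pa_w(T+\eps K)^2]$.
\item Suppose that there is a vector $y$ with $k_b=\ip{y}{b}$ for all $b$ linked to $v$. Then $D_v(t+\eps k)$ has the combinatorial type of $D_v$, and its volume is a positive constant times $[\pa_v(T+\eps K)^3]$. Moreover, $[\pa_v\pa_n\pa_m(T+\eps K)]=0$ whenever $n$ and $m$ are not linked.
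\end{enumerate}
\end{lem}
\begin{proof}
A form $G$ of degree $d$ satisfies $d!\,G(t+\eps k)=(T+\eps K)^dG$. In (2), the hyperplanes through the apex undergo a common translation by $\eps y$, and all other vertices of $D_v$ are simple. Hence $D_v(t+\delta\tau+\eps k)$ has the type of $D_v(t+\delta\tau)$ for all small $\eps$ and $\delta\ge0$. For fixed $\delta>0$, the volumes of this polytope and its faces are polynomials in $\eps$, so they are given by the derivatives of $W$ throughout this range. Now let $\delta\to0$. If $n$ and $m$ are not linked, they share at most a vertex of $P$, so $D_{vnm}(t+\eps k)$ is at most a point and the corresponding length tends to $0$. The same argument gives (1), with no condition on $k$ because a wall contains no apex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flex}]
An \emph{extended flex} is a flex together with numbers $h_{vw}=-h_{wv}$, one unknown for each wall. Complete these numbers to a matrix by setting $h_{vw}=0$ for the remaining pairs of vertices, and
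\[
h_{nb}=\ip{\dot n}{b},\qquad h_{vn}=-\ip{\dot n}{v}.
\]
Let $h_a\in\R^A$ be its rows and put $H_a=\sum_bh_{ab}\pa_b$. The flex equations and \eqref{eq:transl} give three facts.
\begin{itemize}
\item[(a)] $h_{ab}+h_{ba}=0$, unless $a$ and $b$ are faces that are not linked.
\item[(b)] $H_n\pa_vW=0$ for all $n$ and $v$.
\item[(c)] $h_{vb}=\ip{\dot v}{b}$ for all $b$ linked to $v$, so Lemma~\ref{lem:volumes}(2) applies to $k=h_v$.
\end{itemize}
Call the extended flex \emph{balanced} if
\begin{equation}\label{eq:bal}
[\pa_v\pa_wT(H_v-H_w)]=0\qquad\text{for all }v,w.
\end{equation}
This is one linear equation for each wall, the other pairs being automatic. We have added as many equations as unknowns. It therefore suffices to show that the balanced extended flexes form a space of dimension at most $6$. Fix one of them.

\medskip\noindent\emph{Step 1: an identity.}
Fix $v$, and let $U$ be $T$ or $H_v$. By (b),
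\[
\sum_w[\pa_vU\pa_wH_w]=\sum_a[\pa_vU\pa_aH_a]=\sum_{a,b}h_{ab}\,[\pa_vU\pa_a\pa_b]=0 .
\]
In the last sum, the terms in which $a,b$ are unlinked faces vanish by (c) and Lemma~\ref{lem:volumes}(2), and the others cancel by (a). Since $\sum_w\pa_w=-T$, we obtain
\begin{equation}\label{eq:key}
\sum_w[\pa_v\pa_wU(H_v-H_w)]=-[\pa_vTUH_v].
\end{equation}
For $U=T$, equations \eqref{eq:bal} and \eqref{eq:key} give
\begin{equation}\label{eq:cell}
[\pa_vT^2H_v]=0 .
\end{equation}
For $U=H_v$, sum \eqref{eq:key} over $v$ and combine the terms $(v,w)$ and $(w,v)$:
\begin{equation}\label{eq:sum}
\sum_{\text{walls }D_{vw}}[\pa_v\pa_w(H_v-H_w)^2]+\sum_v[\pa_vTH_v^2]=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the cells are translated.}
By Lemma~\ref{lem:volumes}, equations \eqref{eq:bal} and \eqref{eq:cell} say that the area of $D_{vw}(t+\eps(h_v-h_w))$ and the volume of $D_v(t+\eps h_v)$ have no linear term in $\eps$. Up to positive factors, their quadratic coefficients are the terms of \eqref{eq:sum}. Apply Lemma~\ref{lem:bm}, after translating each moving wall back to its original plane. Every term of \eqref{eq:sum} is at most $0$, so every term is $0$. Hence $D_v(t+\eps h_v)$ is a translate of $D_v$. By (c) its apex has moved by $\eps\dot v$, so all its vertices have. Thus
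\begin{equation}\label{eq:h}
h_{vb}=\ip{\dot v}{b}\qquad\text{whenever }D_v\cap D_b\ne\emptyset .
\end{equation}

\medskip\noindent\emph{Step 3: the flex is an infinitesimal isometry.}
Let $x$ be a simple vertex of $D$. Any two faces among its four labels are linked. So by (a) and \eqref{eq:h}, any two of these labels satisfy $\ip{\dot a}{b}+\ip{a}{\dot b}=0$. The linear map $S_x$ that sends each of the four labels $a$ to $\dot a$ therefore lies in $\mathfrak{so}(3,1)$. If two simple vertices $x,x'$ are joined by an edge, they share three labels. Then $S_x-S_{x'}$ is skew of rank at most $1$, hence zero.

The graph of a cell stays connected when its apex is removed, and two cells that meet share a simple vertex. So all the $S_x$ are equal to one map $S$. Every label occurs at some simple vertex, for instance at a vertex of a polygon $D_{vn}$ with $v$ on $n$. Hence $\dot a=Sa$ for all $a$, and $h_{vw}=\ip{Sv}{w}$ for every wall. The extended flex thus lies in the image of the $6$-dimensional space $\mathfrak{so}(3,1)$ under a linear map.
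\end{proof}

\begin{teo}[Montcouquiol, Weiss]\label{teo:local}
Let $P$ be a hyperbolic polyhedron with $1$-skeleton $\Gamma$, and let $e$ be an edge. There is a smooth family $P^u$ with $1$-skeleton $\Gamma$, defined for $u$ near $0$ and with $P^0=P$, in which the dihedral angle at $e$ is $\theta_e+u$ and the other dihedral angles are constant.
\end{teo}
\begin{proof}
We return to unit vectors. If $P$ has $E$ edges, then $N=|A|=E+2$ by Euler's formula, and there are $N+2E+E=4N-6$ unordered linked pairs. Consider the map $(\R^{3,1})^A\to\R^{4N-6}$ that records the products $\ip{a}{b}$ of linked pairs. The kernel of its differential at $P$ is the space of flexes, so it is a submersion there by Proposition~\ref{prop:flex}.

We can therefore move the vectors smoothly so that the product of the two faces at $e$ becomes $-\cos(\theta_e+u)$, while all other linked products stay fixed. The vectors remain unit vectors, all incidences persist, and so do the strict inequalities $\ip{v}{n}<0$ for $v$ not on $n$. Let $P^u$ be the intersection of the new half-spaces. The new vertices, joined as in $\Gamma$, are vertices and edges of $P^u$. They close up around each face, so there are no others.
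\end{proof}

\section{The volume conjecture for hyperbolic polyhedra}\label{sec:quantum}

We refer to \cite{yok} and \cite[Section 2]{belyok} for the Yokota invariant. All that matters here is that it depends only on $r$ and the colored graph. Colors are even integers in $[0,r-2]$. A trivalent vertex is $r$-admissible if its colors satisfy the triangle inequalities and have sum at most $2r-4$. A vertex of higher valence is treated by splitting it into a planar trivalent tree.

\begin{prop}\label{prop:quantum}
Conjecture~\ref{cnj:vol} implies Conjecture~\ref{cnj:wstok}.
\end{prop}
\begin{proof}
Let $P_1$ and $P_2$ share the $1$-skeleton $\Gamma$ and the angles $\theta_e$. Let $col_r(e)$ be an even integer nearest to $r(\pi-\theta_e)/2\pi$. This coloring is admissible for large $r$. Indeed, splitting a vertex amounts to triangulating its polar polygon in $P_1$. The triangles satisfy the strict triangle inequalities and have perimeter less than $2\pi$, so the diagonals can be colored by the same rounding rule. Conjecture~\ref{cnj:vol} now exhibits $\vol(P_1)$ and $\vol(P_2)$ as limits of the same sequence.
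\end{proof}

\section{The weak Stoker conjecture implies the Stoker conjecture}\label{sec:main}

Throughout this section, $P_1$ and $P_2$ are hyperbolic polyhedra with $1$-skeleton $\Gamma$ and the same dihedral angles.

\begin{teo}[Schl\"afli's formula \cite{miln}]
In a smooth family of hyperbolic polyhedra with fixed $1$-skeleton, edge lengths $l_e$ and dihedral angles $\theta_e$, one has $d\,\vol=-\frac12\sum_el_e\,d\theta_e$.
\end{teo}

\begin{prop}\label{prop:lengths}
If Conjecture~\ref{cnj:wstok} holds for $\Gamma$, then corresponding edges of $P_1$ and $P_2$ have equal lengths.
\end{prop}
\begin{proof}
Fix an edge $e$ and take the families $P_1^u$ and $P_2^u$ of Theorem~\ref{teo:local}. They have the same dihedral angles for each $u$, so $\vol(P_1^u)=\vol(P_2^u)$. Differentiating at $u=0$ gives $l_e(P_1)=l_e(P_2)$.
\end{proof}

\begin{lem}\label{lem:polygon}
Suppose that two convex polygons, both hyperbolic or both spherical, have equal corresponding sides. If their angles agree with at most three exceptions, then all their angles agree.
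\end{lem}
\begin{proof}
Choose three vertices that include the exceptions. In each polygon they span a triangle, and the rest of the polygon consists of three caps, possibly reduced to segments, on the sides of the triangle. Each cap is determined by the sides and interior angles of its boundary arc, so corresponding caps are congruent. The two triangles then have equal sides, and are congruent too. The angle at a chosen vertex is the sum of an angle of the triangle and two angles of caps.
\end{proof}

\begin{prop}\label{prop:faces}
If corresponding edges of $P_1$ and $P_2$ have equal lengths, then corresponding faces are congruent.
\end{prop}
\begin{proof}
Place a node at each vertex and inside each face. Join a face to one of its vertices whenever the face angle there differs between $P_1$ and $P_2$, and discard the isolated nodes. The result is a simple planar bipartite graph $G$.

Corresponding faces have equal sides. So do corresponding polar polygons, because the dihedral angles agree. By Lemma~\ref{lem:polygon}, every node of $G$ has degree at least $4$. If $G$ had $j>0$ nodes, it would therefore have at least $2j$ edges, whereas Euler's formula allows at most $2j-4$. So $G$ is empty, and all face angles agree.
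\end{proof}

\begin{cor}\label{cor:equiv}
If Conjecture~\ref{cnj:wstok} holds for $\Gamma$, then $P_1$ and $P_2$ are isometric.
\end{cor}
\begin{proof}
By Propositions~\ref{prop:lengths} and~\ref{prop:faces}, corresponding faces are congruent. Move $P_1$ by an isometry so that one face coincides, vertex by vertex, with the corresponding face of $P_2$, and both polyhedra lie on the same side of it. Since the dihedral angles agree, the same then holds for each neighboring face, and hence for all faces.
\end{proof}

Isometric polyhedra have equal volumes, so Corollary~\ref{cor:equiv} proves Theorem~\ref{teo:equiv}. Together with Proposition~\ref{prop:quantum}, it proves Theorem~\ref{teo:main}.

\end{document}
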